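\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title[A Short Proof of the $n^{3/2}$ Lower Bound]{A Short Proof of the $n^{3/2}$ Lower Bound for Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Chase's theorem that $\Omega(n^{3/2}/\log^7 n)$ traces are needed to distinguish the $n$-bit strings $(01)^k1(01)^{k+1}$ and $(01)^{k+1}1(01)^k$. The proof gives $\Omega(n^{3/2})$, which we show is the correct order for this pair.
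\end{abstract}

\maketitle

\section{Introduction}

The deletion channel with parameter $q$ erases the bits of a binary string independently, each with probability $q$, and closes up the gaps. Its output is called a \textit{trace}. Thus $0110$ is one possible trace of $010110$. Trace reconstruction asks how many independent traces it takes to identify the input.

Lower bounds usually come from a single pair of strings. We say that $T$ traces \textit{distinguish} $x$ from $y$ with probability $1-\delta$ if some test, possibly randomized, when given $T$ independent traces of either string, names that string with probability at least $1-\delta$. Only $\delta<\frac12$ is meaningful, since otherwise a coin toss will do.

Batu, Kannan, Khanna, and McGregor \cite{BKKM} observed that locating a single $1$ among $n$ zeros takes $\Omega(n)$ traces; see also \cite{MPV}. Holden and Lyons \cite{HL} placed a defect in an alternating string instead and obtained $\Omega(n^{5/4}/\sqrt{\log n})$. Chase \cite{Chase} reached $\Omega(n^{3/2}/\log^7 n)$ for the pair
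$$x_n=(01)^k\;1\;01\;(01)^k,\qquad y_n=(01)^k\;01\;1\;(01)^k,\qquad n=4k+3,\quad k\ge1.$$
His proof writes both trace distributions as sums of products of binomial coefficients and extracts several layers of cancellation from them. For the worst case over all strings, a recent preprint of OpenAI \cite{OAI} gives the much larger lower bound $n^{\Omega(\log\log n)}$, using different strings built by a multiscale induction. Upper bounds have fallen from $\exp(O(n^{1/3}))$ \cite{DOS,NP} to $\exp(\widetilde O(n^{1/5}))$ \cite{ChaseUpper} and then to quasipolynomial \cite{BVW}.

In this paper we prove Chase's theorem, for his pair and every $q$, without the logarithmic loss.

\begin{theorem}\label{thm:main}
For all $q\in(0,1)$ and $\delta\in(0,\frac12)$ there is $c=c(q,\delta)>0$ with the following property. If $T$ traces distinguish $x_n$ from $y_n$ with probability $1-\delta$, then $T\ge cn^{3/2}$.
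\end{theorem}

The proof uses no subsequence counts, no Stirling approximation, and no tail estimates. We show the observer the list of nonempty outputs of the blocks $01$ and of the lone $1$. This list is an i.i.d.\ sequence with one entry overwritten by $1$, and the two strings differ only in the law of that entry's position. The two laws of the position are at squared Hellinger distance $O(1/n)$, as in the linear lower bound. But an ordinary block can also output $1$, so the position is hidden. Lemma \ref{lem:hide} shows that hiding it multiplies the squared distance by at most a constant times the largest probability of a single position, which is $O(n^{-1/2})$.

The setup has close precedents. Cutting the string into blocks and viewing the defect as a letter planted among i.i.d.\ letters is due to Holden and Lyons \cite[Lemma 2.4]{HL}, who analyze it in total variation by means of a coupling of Liggett. The construction in \cite{OAI} starts from strings with many copies of Chase's defect, and it also reports lists of outputs of the blocks $01$ and $1$. It also pairs segments on opposite sides of a center to create a symmetric binomial offset, under the name ``paired hiding''. Section 3.2 is a one-defect version of these devices, and we claim no priority for them. What we add is the contraction inequality of Lemma \ref{lem:hide}. It needs only two variances, where \cite{HL,Chase,OAI} each discard an exceptional set, and it yields the sharp bound for $x_n$ and $y_n$.

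In the average case problem, the input is uniformly random. A reduction from \cite{MPV} and \cite{HL} turns our estimate into Chase's average case bound, now without its factor $(\log\log N)^{-7}$.

\begin{theorem}\label{thm:avg}
For every $q\in(0,1)$ there is $c=c(q)>0$ such that, for large $N$, no algorithm recovers a uniformly random $N$-bit string from at most $c\log^{5/2}N$ traces with probability greater than $\exp(-N^{0.15})$.
\end{theorem}

The paper is organized as follows. Section 2 reduces Theorem \ref{thm:main} to a bound on a Hellinger distance, and Section 3 proves that bound. Section 4 checks three standard facts about binomial distributions and deduces Theorem \ref{thm:avg}. Section 5, which the rest does not use, shows that Theorem \ref{thm:main} is sharp.

\section{A Warmup: Reducing Theorem 1 to an Inequality}

For probability distributions $P,Q$ on a finite set, the squared Hellinger distance is
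$$H^2(P,Q)=\sum_w\Big(\sqrt{P(w)}-\sqrt{Q(w)}\Big)^2=2-2\sum_w\sqrt{P(w)Q(w)}.$$
Let $\mu$ and $\nu$ be the laws of a trace of $x_n$ and of $y_n$, and put
$$\lam=\frac{q}{1+q},\qquad \theta=2q^2(1-q^2).$$
We will prove that
\begin{equation}\label{eqn:main}
H^2(\mu,\nu)\le 288\,\lam^{-2}(\theta n)^{-3/2}.
\end{equation}

Theorem \ref{thm:main} follows in the standard way. The two error probabilities of any test on $T$ traces add up to at least $\omega:=\sum\min(\mu^{\otimes T},\nu^{\otimes T})$. Since $\sum\max(\mu^{\otimes T},\nu^{\otimes T})=2-\omega$, Cauchy--Schwarz gives
\begin{equation}\label{eqn:overlap}
\Big(1-\tfrac12H^2(\mu,\nu)\Big)^{2T}=\Big(\sum\sqrt{\mu^{\otimes T}\nu^{\otimes T}}\Big)^2\le\omega(2-\omega).
\end{equation}
The left side is at least $1-TH^2(\mu,\nu)$. If $\omega\le2\delta<1$, the right side is at most $1-(1-2\delta)^2$. Hence $T\ge(1-2\delta)^2/H^2(\mu,\nu)$, and \eqref{eqn:main} gives the theorem.

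We need one general property of $H$. For nonnegative numbers $u_i,v_i$, the triangle inequality in $\ell^2$ gives
\begin{equation}\label{eqn:triangle}
\Big(\sqrt{\textstyle\sum_i u_i}-\sqrt{\textstyle\sum_i v_i}\Big)^2\le\sum_i\big(\sqrt{u_i}-\sqrt{v_i}\big)^2.
\end{equation}
It follows that extra information can only increase the distance. Precisely, write $\Law$ for the law of a random variable. If $X,Y,S$ are finitely valued random variables on one probability space and $\phi$ is any map, then
\begin{equation}\label{eqn:reveal}
H^2\big(\Law(\phi(X)),\Law(\phi(Y))\big)\le\E\, H^2\big(\Law(X\mid S),\Law(Y\mid S)\big).
\end{equation}
To see this, apply \eqref{eqn:triangle} to the numbers $\Prob(S=s,X=t)$ and $\Prob(S=s,Y=t)$, indexed by the pairs $(s,t)$ with $\phi(t)=w$, and sum over $w$.

\section{Proving Inequality \eqref{eqn:main}}

\subsection{Hiding a Letter}

Let $\rho$ be a probability distribution on a finite alphabet, and let $\star$ be a letter with $\rho(\star)=\lam>0$. For a probability distribution $\alpha$ on $\{1,\dots,L\}$, define a law $P_\alpha$ on words of length $L$ as follows. Draw $L$ independent letters from $\rho$, independently draw a position from $\alpha$, and overwrite the letter in that position by $\star$.

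\begin{lemma}\label{lem:hide}
If $\alpha_j,\beta_j\le M$ for all $j$, then
$$H^2(P_\alpha,P_\beta)\le 9\lam^{-2}M\,H^2(\alpha,\beta).$$
\end{lemma}

\begin{proof}
Let $W\sim\rho^{\otimes L}$ and $\xi_j=\lam^{-1}\mathbf 1\{W_j=\star\}$. The $\xi_j$ are independent, with mean $1$ and variance at most $1/\lam$. Overwriting position $j$ produces the law with density $\xi_j$ relative to $\rho^{\otimes L}$. So $P_\alpha$ and $P_\beta$ have densities
$$F=\sum_j\alpha_j\xi_j\qquad\text{and}\qquad G=\sum_j\beta_j\xi_j,$$
and $H^2(P_\alpha,P_\beta)=\E D$, where $D=(\sqrt F-\sqrt G)^2$.

Put $h=H^2(\alpha,\beta)$. We have $DF\le D(\sqrt F+\sqrt G)^2=(F-G)^2$. We also have $D\le h/\lam$, by \eqref{eqn:triangle} and $\xi_j\le1/\lam$. Since $1\le 2F+(F-1)^2$, these combine to give
$$D\le 2(F-G)^2+\frac h\lam(F-1)^2.$$
Both $F-G$ and $F-1$ have mean zero, so by independence
$$\E D\le\frac2\lam\sum_j(\alpha_j-\beta_j)^2+\frac h{\lam^2}\sum_j\alpha_j^2.$$
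The first sum is at most $4Mh$, because $(\sqrt{\alpha_j}+\sqrt{\beta_j})^2\le4M$. The second is at most $M$.
\end{proof}

\subsection{From Traces to Lists}

The strings $x_n$ and $y_n$ consist of the same blocks: $k$ \textit{left} copies of $01$, the lone $1$, a \textit{middle} copy of $01$, and $k$ \textit{right} copies of $01$. They differ only in the order of the lone $1$ and the middle block. Pass each block through the channel independently, and say that it \textit{survives} if its output is nonempty. Let $X$ be the list of nonempty outputs in the order of $x_n$, and let $Y$ be the list of the same outputs in the order of $y_n$. Concatenating the entries of $X$ gives a sample of $\mu$, and concatenating those of $Y$ gives a sample of $\nu$.

We regard $X$ and $Y$ as words over the three-letter alphabet $\{0,1,01\}$. A copy of $01$ survives with probability $1-q^2$. Given which blocks survive, the outputs of the surviving copies of $01$ are independent, with law
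$$\rho(0)=\rho(1)=\frac{q(1-q)}{1-q^2}=\lam,\qquad\rho(01)=1-2\lam.$$
The lone $1$, if it survives, contributes the letter $\star=1$.

Pair the $i$th left block with the $i$th right block. Let $S$ record the number of survivors in each pair, whether the lone $1$ survives, and whether the middle block survives. Let $d$ be the number of pairs with two survivors, and let $R\sim\Bin(k,\theta)$ be the number with exactly one.

Condition on $S$. If the lone $1$ or the middle block fails to survive, then $X=Y$. Suppose both survive, so that both lists have length $L=2d+R+2$. In the $R$ pairs with one survivor, the survivors lie on the left or the right according to independent fair coins. Thus $d+B$ left blocks survive, where $B\sim\Bin(R,\frac12)$. The lone $1$ is then in position $d+B+1$ of $X$ and position $d+B+2$ of $Y$. Given $B$, the other letters of either list are independent with law $\rho$. Therefore
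\begin{equation}\label{eqn:planted}
\Law(X\mid S)=P_\alpha,\qquad\Law(Y\mid S)=P_\beta,
\end{equation}
where $\alpha$ and $\beta$ are the translates of $\Bin(R,\frac12)$ by $d+1$ and $d+2$.

\subsection{Finishing the Proof}

The following standard facts are checked in Section 4.

\begin{lemma}\label{lem:binomial}
Let $r\ge0$ and $b_r(j)=2^{-r}\binom rj$, and let $R\sim\Bin(k,\theta)$. Then
\begin{enumerate}
\item[(a)] $\max_j b_r(j)\le(r+1)^{-1/2}$,
\item[(b)] $H^2\big(b_r,\,b_r(\cdot-1)\big)\le2/(r+1)$,
\item[(c)] $\E(R+1)^{-3/2}\le2\,(\theta(k+1))^{-3/2}$.
\end{enumerate}
\end{lemma}

Apply Lemma \ref{lem:hide} to \eqref{eqn:planted}, using (a) and (b). This gives
$$H^2\big(\Law(X\mid S),\Law(Y\mid S)\big)\le18\lam^{-2}(R+1)^{-3/2},$$
which also holds trivially for the values of $S$ that force $X=Y$. Now use \eqref{eqn:reveal}, with $\phi$ the concatenation map, and then (c):
$$H^2(\mu,\nu)\le36\lam^{-2}(\theta(k+1))^{-3/2}.$$
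Since $k+1>n/4$, this proves \eqref{eqn:main}, and with it Theorem \ref{thm:main}. \qed

\section{Remaining Proofs}

\begin{proof}[Proof of Lemma \ref{lem:binomial}]
(a) With $m=\lceil r/2\rceil$, the maximum is $4^{-m}\binom{2m}{m}=\prod_{i=1}^m\frac{2i-1}{2i}$. Its square is at most $\prod_{i=1}^m\frac{2i-1}{2i+1}=\frac1{2m+1}\le\frac1{r+1}$.

(b) For $0\le j\le r+1$ we have
$$b_r(j)+b_r(j-1)=2b_{r+1}(j),\qquad b_r(j)-b_r(j-1)=2b_{r+1}(j)\,\frac{r+1-2j}{r+1}.$$
As $(\sqrt u-\sqrt v)^2\le(u-v)^2/(u+v)$, the squared distance is at most
$$\frac{2}{(r+1)^2}\sum_jb_{r+1}(j)(r+1-2j)^2=\frac2{r+1}.$$

(c) Since $R+2\le2(R+1)$,
\begin{align*}
\E\frac1{(R+1)^2}&\le\E\frac2{(R+1)(R+2)}\\
&=\frac{2}{\theta^2(k+1)(k+2)}\sum_{r=0}^k\binom{k+2}{r+2}\theta^{r+2}(1-\theta)^{k-r}\le\frac2{\theta^2(k+1)^2}.
\end{align*}
Raise this to the power $3/4$ and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
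We follow the reduction of \cite{MPV,HL}. Let $n$ be the largest integer with $n\equiv3\pmod4$ and $n\le\frac12\log_2N$. Cut the random string into $\lfloor N/n\rfloor$ segments of length $n$ and a remainder. Tell the algorithm the remainder, and tell it which part of each of its $T$ traces came from each segment. The segments, together with their traces, are independent, so the posterior distribution is a product. The best success probability is therefore $(1-\epsilon)^{\lfloor N/n\rfloor}$, where $\epsilon$ is the least error probability for one segment.

A segment equals each of $x_n$ and $y_n$ with probability $2^{-n}$. For large $N$ we have $H^2(\mu,\nu)\le1$, so \eqref{eqn:overlap} gives
$$\epsilon\ge2^{-n}\omega\ge\tfrac12N^{-1/2}\exp\big(-2TH^2(\mu,\nu)\big).$$
If $T\le c\log^{5/2}N$ with $c=c(q)$ small enough, then \eqref{eqn:main} yields $\epsilon\ge\frac12N^{-3/4}$. The success probability is then at most $\exp(-\frac12N^{-3/4}\lfloor N/n\rfloor)$, which is below $\exp(-N^{0.15})$ for large $N$.
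\end{proof}

\section{A Matching Upper Bound}

Holden and Lyons \cite[Proposition 1.2]{HL} distinguish their pair with $O(n^{3/2}\log n)$ traces. For $x_n$ and $y_n$ we show that no logarithm is needed. Like them, we use the Markov structure of the trace of an alternating string. We combine it with the generating function for single-bit means from \cite{DOS,NP}.

\begin{proposition}
For all $q\in(0,1)$ and $\delta\in(0,\frac12)$ there is $C=C(q,\delta)$ such that $\lceil Cn^{3/2}\rceil$ traces distinguish $x_n$ from $y_n$ with probability $1-\delta$.
\end{proposition}

\begin{proof}
Put $p=1-q$, and let $z$ be the infinite string $0101\cdots$. Append to each observed trace an independent trace of $z$. This gives a trace of $x_nz$ or of $y_nz$, and we write $\E_x$ and $\E_y$ for the corresponding expectations. For an infinite trace $w_0w_1\cdots$, set
$$\sigma_j=(-1)^{w_j},\qquad a_j=\E_x\sigma_j-\E_y\sigma_j,\qquad Z=\sum_ja_j\sigma_j,\qquad V=\sum_ja_j^2.$$

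An input bit with $i$ predecessors becomes $w_j$ with probability $p\binom ijp^jq^{i-j}$. The two inputs differ only at $i=2k$ and $i=2k+1$, so
$$\sum_ja_j\zeta^j=2p^2(\zeta-1)(q+p\zeta)^{2k}.$$
In particular the sums above are finite, and $\E_xZ-\E_yZ=V$. For $|t|\le k^{-1/2}$ we have $|q+pe^{it}|^{4k}\ge(1-t^2/4)^{2k}\ge\frac12$ and $|e^{it}-1|\ge|t|/2$. Parseval's identity then gives $V\ge p^4k^{-3/2}/(6\pi)$.

In a trace of $z$ itself, the gaps between consecutive retained positions are independent and geometric. Hence the products $\sigma_j\sigma_{j+1}$ are independent with mean $\gamma=-p/(1+q)$, and
$$\E_zZ^2=\sum_{i,j}a_ia_j\gamma^{|i-j|}\le\frac{1+|\gamma|}{1-|\gamma|}\,V=\frac Vq.$$
Each of $x_nz$ and $y_nz$ is $z$ with one bit removed, so its trace is a trace of $z$ conditioned on an event of probability $q$. Thus $\E_xZ^2$ and $\E_yZ^2$ are at most $V/q^2$.

Average $Z$ over $T$ traces, and choose the string whose expected value of $Z$ is nearer to this average. By Chebyshev's inequality, the error probability is at most $4/(q^2VT)$ in either case. This is at most $\delta$ once $T\ge Cn^{3/2}$ for a suitable $C$.
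\end{proof}

\end{document}
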